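\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\m}{\mathfrak m}
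\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title[A syzygy theorem for power series]{A Hilbert syzygy theorem for power series in several variables over valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a complete valuation domain of rank 1 whose residue field has characteristic zero, or whose fraction field is perfectoid. We prove that $V[[X_1,\dots,X_n]]$ has finite weak global dimension for every $n$, at most $2(n+1)(n+3)$, whether or not it is coherent. This applies to the Iwasawa algebra of $\mathbb Z_p^n$ over $\cO_{\mathbb C_p}$, and to the ring of bounded analytic functions on the open polydisc over any complete algebraically closed non-archimedean field.
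\end{abstract}

\maketitle

\section{Introduction}

\noindent Rings in this article are commutative and unital. We write $\fd_S M$ for the flat dimension of a module $M$ over a ring $S$. The \emph{weak global dimension} $\wdim S$ is the supremum of these numbers over all $M$.

For polynomials, Hilbert's syzygy theorem gives $\wdim R[X_1,\dots,X_n]=\wdim R+n$. J{\o}ndrup and Small \cite{JS} obtained the formula $\wdim R[[X]]=\wdim R+1$ under the hypothesis that $R[[X]]$ is coherent. Over a valuation domain $V$, this hypothesis is rarely met. Following \cite{JS,AW,Wang}, Aouichaoui, Jones and Wang \cite{AJW} showed that for non-discrete $V$ of rank 1, it holds exactly when $V$ is almost maximal with value group $\mathbb R$. They also proved that $\wdim V[[X]]>2$ for every other such $V$, for instance for $V=\cO_{\mathbb C_p}$. Large jumps of the finitistic dimensions, over other coefficient rings, were found by Zhang and Xia \cite{ZX}.

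So the numerical form of Hilbert's theorem fails. This leaves the question of whether its main content survives: do resolutions over $V[[X_1,\dots,X_n]]$ terminate at all? To our knowledge, the literature contains no upper bound for the weak dimension outside the coherent case. The usual proof reduces to the residue field by Nakayama's lemma, and it breaks down once syzygies are infinitely generated. Our main result is the following.

\begin{letterthm}\label{main}
Let $V$ be a complete valuation ring of rank 1 with fraction field $K$. Suppose that one of the following holds:
\begin{itemize}
\item[i.] the residue field of $V$ has characteristic zero;
\item[ii.] $K$ is a perfectoid field.
\end{itemize}
Then for every $n\geq1$,
\[
\wdim V[[X_1,\dots,X_n]]\leq 2(n+1)(n+3).
\]
\end{letterthm}

\noindent\textbf{Note:} Every algebraically closed $K$ satisfies i or ii. Nothing is assumed about the value group or about spherical completeness. By localization, the same bound holds for the ring $K\otimes_VV[[X_1,\dots,X_n]]$ of bounded analytic functions on the open unit polydisc.\\

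\noindent Put $A=V[[X_1,\dots,X_n]]$. In section 2 we prove a descent statement, which reduces the theorem to bounding the flat dimension of valuation rings over $A$. It rests on Bhatt's derived direct summand theorem \cite{Bh1}, and on a passage to the limit from smaller polydiscs in the spirit of van der Put \cite{vdP}.

In section 3 we approximate a valuation ring by Koszul algebras of bounded length. This is possible provided that ideals of $A$ have approximate $k$-th roots. The use of derived splittings here is related to the proof of the Brian\c{c}on--Skoda theorem in \cite{MMRS}.

In section 4 we construct the approximate roots. They are analogues of the multiplier and test ideals of \cite{DEL,MS}, and they come from the flatness of absolute integral closures \cite{HH,Bh2}. Lyu \cite{Lyu} has used this flatness for finitely presented algebras over valuation rings.

The error in a root is governed by how much certain derivations lower the valuation. In characteristic $p$, the Frobenius removes this error; compare the finiteness theorem for perfect rings in \cite[Remark 11.6]{BS}. In characteristic zero, this error is the main difficulty. We overcome it in section 5 by using Taylor's formula to move the valuation, without changing its homological behaviour, to a place where the error is small. The proof is completed in section 6.\\

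\noindent We do not expect the bound to be sharp. The hypotheses i and ii are used only once, in the last step of Proposition \ref{prop:classical}, and we do not know how to remove them.

\begin{conjecture}
For every complete valuation ring $V$ of rank 1, the ring $V[[X_1,\dots,X_n]]$ has finite weak global dimension.
\end{conjecture}

\section{Prerequisites}

\noindent If $V$ is discrete, then $A$ is a regular local ring of dimension $n+1$. So we assume from now on that $V$ is non-discrete, with maximal ideal $\m$. We put
\[
P=\m[[X_1,\dots,X_n]],\qquad \overline A=A/P=(V/\m)[[X_1,\dots,X_n]].
\]
Let $\Omega$ be the completed algebraic closure of $K$. Let $L\supseteq\Omega$ be algebraically closed and spherically complete, with value group $\mathbb R$ and uncountable residue field, and let $O$ be its valuation ring. We use two standard facts.
\begin{itemize}
\item (Linear compactness.) In a product of copies of $O$, a family of closed cosets of submodules with the finite intersection property has a common point.
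\item For every $\theta<1$, a Banach space of countable type has a $\theta$-orthogonal basis containing any given nonzero vector \cite[Theorem 3.16]{vR}.
\end{itemize}

Let $\DD$ be the open unit polydisc of dimension $n$. We use the same letter for a finite tuple $f=(f_1,\dots,f_r)$ and for the ideal it generates, and we put $|f(x)|=\max_i|f_i(x)|$. For tuples in $O[[X]]$, write
\[
f\preceq g\quad\text{if}\quad |f(x)|\leq|g(x)|\text{ for all }x\in\DD(L).
\]
For tuples in $A$, this can be tested on $\DD(\Omega)$. Complexes are graded homologically, and \emph{connective} means having no homology in negative degrees.

\subsection{Almost descent to valuation rings}

\begin{lemma}\label{lem:reduction}
For every tuple $f$ in $O[[X]]$ there is a tuple $g$ of $n+1$ $O$-linear combinations of the $f_a$ with $f\preceq g$.
\end{lemma}

\begin{proof}
Let $K_0$ be a countable subfield of $L$ containing the coefficients of $f$. Put $g_i=\sum_a\lambda_{ia}f_a$, where the $\lambda_{ia}\in O$ have residues algebraically independent over the residue field of $K_0$. For $x\in\DD(L)$, the residue field of $K_0(x)$ has transcendence degree at most $n$ over that of $K_0$. So one of the $n+1$ rows of $\lambda$ stays independent over it, and for this row $|g_i(x)|=|f(x)|$.
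\end{proof}

Consider pairs $(I,g)$, where $I\neq0$ is a finitely generated ideal of $O[[X]]$, and $g\in I^{\oplus(n+1)}$ satisfies $I\preceq g$. Let $Y(I,g)$ be the open subscheme of the blow-up of $I$ on which $g$ generates $I$. It is separated and covered by $n+1$ affines. These schemes form a cofiltered system: apply Lemma \ref{lem:reduction} to $gg'\subseteq II'$. Let $Z$ be their limit as a locally ringed space. By \cite[Tag 0A37]{Stacks},
\[
\cR:=R\Gamma(Z,\cO_Z)=\varinjlim R\Gamma(Y(I,g),\cO).
\]
Call a valuation ring $W$ with $O[[X]]\subseteq W\subseteq\Frac O[[X]]$ \emph{analytic} if $f\preceq g$ implies $fW\subseteq gW$. By Lemma \ref{lem:reduction}, every local ring of $Z$ is an analytic valuation ring.

\begin{proposition}\label{prop:purity}
For every complex $G$ of $A$-modules, the kernel of $H_i(G)\to H_i(G\Lotimes_A\cR)$ is killed by $P$.
\end{proposition}

\begin{proof}
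By passing to filtered colimits, we may take $G$ to be a finite complex of finite free modules, and $z$ to be a cycle whose class dies on some $Y(I,g)$.

Fix $0\neq\sigma\in\m_O$, put $T=X/\sigma$, and let $B=O\langle T\rangle\supseteq O[[X]]$. On the blow-up of $IB$, the tuple $g$ generates $I$. Otherwise it would fail to do so at a closed point of the special fibre. The tube of that point contains an $L$-point off the exceptional divisor, and there $|g|<|I|$. So $z$ dies on this blow-up, and hence on some finitely presented, proper, surjective $B$-scheme. This scheme, the complex, the cycle and its vanishing all descend to a finitely presented $O[T]$-algebra $D\to B$.

Let $R^h$ be the henselization of $O[T]$ along $\sigma$. For every $M$, the map $D\to B$ agrees modulo $\sigma^M$ with a map $D\to R^h$. Indeed, $L[T]\to L\langle T\rangle$ is regular, so $D[1/\sigma]\to L\langle T\rangle$ factors through a smooth $L[T]$-algebra by Popescu's theorem \cite[Tag 07GC]{Stacks}. The $R^h[1/\sigma]$-points of such an algebra are dense in its $L\langle T\rangle$-points \cite[Proposition 5.4.21]{GR}.

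Since $L$ is algebraically closed, de Jong's alterations \cite{dJ} and the valuative criterion show that $O$ is a directed union of regular local rings essentially of finite type over $\mathbb Z$. So $R^h$ is a filtered colimit of regular Noetherian rings. For such a ring $S$ and a proper surjective $Y\to\Spec S$, the map $S\to R\Gamma(Y,\cO_Y)$ splits \cite[Theorem 1.2]{Bh1}. Hence $z$ is a boundary over $B/\sigma^M$.

This holds for all $\sigma$ and $M$. Letting $|\sigma|\to1$ and $|\sigma|^M\to0$, linear compactness gives $z=dy$ with $y$ defined over $O[[X]]$. Now let $u=\sum u_\alpha X^\alpha\in P$. On the closed $K$-span of $1$ and the coefficients of $y$, there are $K$-linear forms $\lambda_\alpha$ of norm at most $1$ with $\lambda_\alpha(1)=u_\alpha$. Applying $\sum X^\alpha\lambda_\alpha$ coefficientwise shows that $uz$ is a boundary over $A$.
\end{proof}

\subsection{The ideal \texorpdfstring{$P$}{P}}

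\begin{lemma}\label{lem:two}
Let $c_m\in\m$, and let $e_m\geq0$ be integers tending to infinity. For each $l$ there are $g,g'\in P$ such that $c_mX_l^{e_m}\in(g,g')$ for all $m$. Consequently, every finitely generated ideal in $P$ lies in $PJ$ for some tuple $J$ of $2n$ elements of $P$. In particular, $P=P^2$.
\end{lemma}

\begin{proof}
Write $c_m=c_m'c_m''$ with both factors in $\m$. Choose $u=\sum u_dX_l^d\in P$ with $|u_d|^2\geq|c'_m|$ whenever $\lfloor e_m/2\rfloor=d$. Let $g$ and $g'$ be the sums of the terms of $u$ at the even-numbered and odd-numbered vertices of its Newton polygon. Then
\[
|(g,g')(x)|=\max_d|u_d||x_l|^d,
\]
so $c_m'X_l^{e_m}\preceq(g,g')^2$. With $\mathcal I=(g,g')\cO_Z$, the Koszul complex of $(g,g')$ on $Z$ has the exact subcomplex
\[
0\to\cO_Z\to\mathcal I\oplus\mathcal I\to\mathcal I^2\to0.
\]
So the class of $c_m'X_l^{e_m}$ dies in $\Kos(g,g')\otimes\cR$. By Proposition \ref{prop:purity}, its product with $c''_m$ lies in $(g,g')$.

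For the second assertion, write each term of each generator as $c\cdot c'X_l^{\lfloor\alpha_l/2\rfloor}\cdot X^{\alpha'}$, where $c,c'\in\m$ and $\alpha_l$ is the largest exponent of the term. Apply the first assertion to the middle factors. The resulting sums converge, because $X^{\alpha'}\to0$.
\end{proof}

\begin{proposition}\label{prop:P}
We have $P\Lotimes_A\overline A=0$ and $\fd_A\overline A\leq2n$. Hence every $\overline A$-module has flat dimension at most $3n$ over $A$, and $G\simeq G\Lotimes_A\overline A$ for every complex $G$ whose homology is killed by $P$.
\end{proposition}

\begin{proof}
Let $H\subseteq\Pi=\prod_{m\geq0}A$ be the module of $(X)$-adically null sequences. The ideal $\m$ is an increasing union of a sequence of principal ideals. Its telescope resolution gives an exact sequence
\[
0\longrightarrow H\xrightarrow{1-\vartheta}H\longrightarrow P\longrightarrow0,
\]
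where $\vartheta$ is multiplication by a sequence $(c_m)$ in $\m$, followed by a shift. We show that $\vartheta$ is zero on $\Tor_*(H,\overline A)$.

The module $H$ is the directed union of the modules $H_e=\prod_m(X_1^{e_m},\dots,X_n^{e_m})$, where $e_m\to\infty$. Each $H_e$ has a Koszul resolution with $n$ terms, which are finite sums of copies of $\Pi$. Put $e'=\lfloor e/2\rfloor$, and let $(c'_m)$ be any sequence in $\m$. Multiplication $(c'_m):H_e\to H_{e'}$ lifts to the resolutions, and each component of the lift is multiplication by a sequence divisible by some $(c_m'X_l^{e_m-e'_m})$. By Lemma \ref{lem:two}, such a sequence lies in $P\Pi$, so it acts as zero on $\Tor_*(\Pi,\overline A)$. A composite of $n$ such maps of $n$-term complexes is therefore zero on $\Tor_*(-,\overline A)$. Each $c_m$ is a product of $n$ elements of $\m$, so the claim follows. Thus $P\Lotimes\overline A=0$, which also gives the last assertion of the proposition.

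Let $\mathcal K$ be the Koszul complex on the family of all elements of $P$. Since $P=P^2$, it has a dg-algebra endomorphism that vanishes modulo $P$ in positive degrees. Let $\mathcal K_\infty$ be the colimit along this endomorphism. Its homology is killed by $P$, so $\mathcal K_\infty\simeq\mathcal K_\infty\otimes\overline A=\overline A$. Every class in $\Tor_i(M,\overline A)$ thus comes from $\Kos(f)\otimes M$ for a finite tuple $f$ in $P$. By Lemma \ref{lem:two}, the map $\Kos(f)\to\overline A$ factors through a Koszul complex of length $2n$. So $\fd_A\overline A\leq2n$. Finally, $\overline A$ is regular of dimension $n$.
\end{proof}

\section{Koszul models and conductors}

\noindent Let $F=\Frac A$. A \emph{model} is a dg-algebra $B$ over $A$, with a map $B\to F$, that is obtained from $A$ by finitely many steps of the form
\begin{equation}\label{eq:step}
B\ \rightsquigarrow\ \Kos\bigl(\beta'U_1-j_1,\dots,\beta'U_r-j_r;\ B[U_1,\dots,U_r]\bigr),\qquad U_i\mapsto j_i/\beta'.
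\end{equation}
Here $\beta'$ and the $j_i$ lie in the degree zero part of $B$, and $\beta'$ has nonzero image in $F$. The \emph{denominator} $\beta$ of $B$ is the product of the elements $\beta'$ used. We write $\overline B$ for the image of $B$ in $F$. If $N$ variables are used in all, then $B$ is a complex of free $A$-modules in degrees $0,\dots,N$.

\begin{lemma}\label{lem:conductor}
There is a constant $c=c(N)$ with the following property. Let $B$ be a model with at most $N$ variables, and let $\varphi:G\to F$ be a map from a connective perfect complex. Suppose that the image of $H_0(\varphi)$ lies in every analytic valuation ring containing $\overline B$. Then $u\beta^c\varphi$ lifts to $B$ for every $u\in P$.
\end{lemma}

\begin{proof}
Let $W$ be a local ring of $Z$. Its overring $W[\overline B]$ is again an analytic valuation ring. We claim that the homology of the cone of $B\otimes W\to W[\overline B]$ is killed by a power of $\beta$ bounded in terms of $N$.

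By induction, it suffices to treat one step \eqref{eq:step} over a valuation ring $W_1$. Let $d$ generate the ideal $(\beta',j)$ of $W_1$, and write $\beta'U-j=dy$. Then $\Kos(y)$ resolves $W_1[j/\beta']$. The natural map $\Kos(dy)\to\Kos(y)$ is injective, with cokernel killed by $d^r$. This proves the claim.

Let $Q$ be the cone of $B\to F$, a bounded complex of flat $A$-modules on which $\beta$ acts. On $Z$, the map $G_Z\to Q_Z$ is zero on $\mathcal H_0$ by hypothesis, so it lifts to $\tau_{\geq1}Q_Z$. This complex has at most $N+1$ nonzero homology sheaves, and the claim applies to each of them. So a bounded power $\beta^c$ acts on it as zero. The class of $\beta^c\varphi$ in $H_0(G^\vee\otimes Q)$ therefore dies after tensoring with $\cR$, and Proposition \ref{prop:purity} applies.
\end{proof}

A \emph{real point} of $A$ is a ring map $A\to\KK^\circ$, where $\KK^\circ$ is the valuation ring of a complete algebraically closed field $\KK$ with value group $\mathbb R$. We use one letter for a real point and for its valuation $w:A\to[0,\infty]$. For a set $I$, we put $w(I)=\inf_{f\in I}w(f)$. We also put
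\[
\p=w^{-1}(\infty),\qquad \cO_w=\{h\in A_\p:w(h)\geq0\}.
\]
We call $w$ \emph{admissible} if $w(P)=0$ and $0<w(X_n)<\infty$.

\begin{corollary}\label{cor:limit}
Let $w$ be admissible. If $f\preceq g$ and $w(g)<\infty$, then $w(f)\geq w(g)$. Moreover, $w$ is a pointwise limit of valuations of the form $h\mapsto-\kappa\log|h(y)|$, with $\kappa>0$ and $y\in\DD(\Omega)$.
\end{corollary}

\begin{proof}
We may assume that $f$ is a single element and that $w(g_1)=w(g)$. Lemma \ref{lem:conductor} gives $ug_1^c(f/g_1)^k\in A[g/g_1]\subseteq\cO_w$ for all $k$ and all $u\in P$. Take $w(u)<\infty$ and let $k\to\infty$.

Now suppose that $w(f_i)>w(g_i)$ for finitely many $i$, and put $h=\prod g_i$. If no $y\in\DD(\Omega)$ satisfied all the inequalities $|f_i(y)|<|g_i(y)|$, then we would have
\[
h\preceq(X_nh,\ f_1h/g_1,\ f_2h/g_2,\dots),
\]
contrary to the first part. Applying this to inequalities between powers of given elements and powers of $X_n$ proves the second part.
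\end{proof}

\begin{definition}
Let $w$ be admissible, and let $I$ be a tuple with $w(I)<\infty$. An \emph{$\varepsilon$-ladder} for $I$ is a sequence of tuples $J_0,\dots,J_e,J_{e+1}=I$ of finite value, with the following properties. We have $e\leq n$, the tuples $J_0,\dots,J_e$ have length $n+1$, and $w(J_0)\leq\varepsilon$. For each $i\leq e$ there are $d_i\in A\setminus\p$ and $k_i\geq1$ with
\[
d_i^{k_i}J_{i+1}\preceq J_i^{k_i},\qquad k_i\bigl(w(J_i)-w(d_i)\bigr)\geq w(J_{i+1})-\varepsilon.
\]
\end{definition}

\begin{proposition}\label{prop:ladder}
There is a constant $C$, depending only on $n$, with the following property. Suppose that $I$ has an $\varepsilon$-ladder, and that $g\in I$ satisfies $w(g)=w(I)$. Let $\varphi:G\to g^{-1}I\subseteq\cO_w$ be a map from a connective perfect complex. Then for some $s\in\cO_w$ with $w(s)\leq C\varepsilon$, the map $s\varphi:G\to\cO_w$ factors through a complex of free $A$-modules in degrees $0,\dots,n(n+1)$.
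\end{proposition}

\begin{proof}
Fix $u\in P$ with $w(u)\leq\varepsilon$, and let $c=c(n(n+1))$. For $0\leq i\leq e+1$, we construct a model $B^{(i)}$ with $ni$ variables and denominator $\beta_i$, and an element $\gamma_i\in A_\p^\times$, such that:
\begin{itemize}
\item $\overline{B^{(i)}}\subseteq\cO_w$, and $w(\beta_i)$ is at most a constant times $\varepsilon$;
\item $J_i\subseteq\gamma_iW$ for every analytic $W\supseteq\overline{B^{(i)}}$, and $w(\gamma_i)\geq w(J_i)-\varepsilon$.
\end{itemize}
Start with $B^{(0)}=A$ and $\gamma_0=1$. Given $B^{(i)}$, Lemma \ref{lem:conductor} shows that $u\beta_i^cJ_i/\gamma_i\subseteq\overline{B^{(i)}}$. Lift these $n+1$ elements to $B^{(i)}$. Let $g_i$ be an entry of $J_i$ of least value, let $\beta'$ be the corresponding lift, and let $j_1,\dots,j_n$ be the other lifts. Then \eqref{eq:step} defines a model $B^{(i+1)}$ with image $\overline{B^{(i)}}[J_i/g_i]$, and
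\[
w(\beta_{i+1})\leq(c+1)w(\beta_i)+2\varepsilon.
\]
By the definition of a ladder, we may take $\gamma_{i+1}=(g_i/d_i)^{k_i}$.

Finally, put $s=u\beta_{e+1}^cg/\gamma_{e+1}$. By Lemma \ref{lem:conductor}, $s\in\cO_w$, and $s\varphi:G\to F$ lifts to $B^{(e+1)}$. Since $G$ is connective, $\Hom(G,\cO_w)\to\Hom(G,F)$ is injective. So $s\varphi:G\to\cO_w$ factors through $B^{(e+1)}$.
\end{proof}

\section{Approximate roots of ideals}

\subsection{A trace with Cauchy estimates}

Let $T=(T_1,\dots,T_n)$, and let $D$ be a finite free $L[T]$-algebra. For $h\in D$, $a\in\DD(L)$ and $0<\rho<1$, let $\|h\|_{a,\rho}$ be the supremum of $|h|$ above the closed polydisc with centre $a$ and radius $\rho$.

\begin{lemma}\label{lem:trace}
Let $z:D\to L$ be a point above $a_0\in\DD(L)$. There is an $L[T]$-linear map $\psi:D\to L\otimes_OO[[T]]$ such that, for all $h$, $a$ and $\rho$,
\[
\psi(h)(a_0)=z(h),\qquad|\psi(h)(a)|\leq\rho^{-n}\|h\|_{a,\rho}.
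\]
\end{lemma}

\begin{proof}
Suppose first that the residue characteristic is $p>0$. Let $R=O[T]$, with absolute integral closure $R^+$. We use two theorems.
\begin{itemize}
\item[(a)] If $S$ is an excellent regular domain, then $S^+/p^M$ is flat over $S/p^M$ for all $M$ (\cite{HH} if $p=0$ in $S$, and \cite[Theorems 1.1 and 5.16]{Bh2} otherwise). As $O$ is a directed union of such rings, the same holds for $R$.
\item[(b)] Let $J=(x_0,\dots,x_n)$ be an ideal of a domain $S$ with $p\in\sqrt{x_0S}$, and let $N>n$. Then every element integral over $J^N$ lies in $J^{N-n}S^+$ \cite[Theorem 2.13]{Heitmann}.
\end{itemize}
Since $D$ is flat over $L[T]$, the point $z$ factors as $D\to R^+\otimes_OL\to L$, and the second map sends $R^+$ to $O=R/(T-a_0)$. The $O$-module $L/O$ is injective \cite[Theorem 4]{Matlis}, with endomorphism ring $O$. So (a) gives
\[
\operatorname{Ext}^1_R(R^+,O)=\Hom_O\bigl(\Tor_1^R(R^+,L/O),L/O\bigr)=0.
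\]
Hence $R^+\to O$ lifts, one power of $(T-a_0)$ at a time, to an $R$-linear map $R^+\to O[[T-a_0]]=O[[T]]$. This induces $\psi$.

Let $\varpi,\mu\in L^\times$ satisfy $|\varpi|=\rho$ and $\|h\|_{a,\rho}\leq|\mu|$. The characteristic polynomial of $h/\mu$ has coefficients in $O[(T-a)/\varpi]$. So for large $N$, the element $\varpi^Nh/\mu$ is integral over $(\varpi,T-a)^N$. By (b), its image under $\psi$ lies in $(\varpi,T-a)^{N-n}$. Evaluation at $a$ gives the estimate.

Now suppose that the residue characteristic is zero. Choose a basis of $D$ that is integral over $O[T]$. We look for $\psi$ sending this basis into $O[[T]]$, as the map above does. By linear compactness, it suffices to satisfy finitely many of the conditions, with these images replaced by polynomials of degree less than $M$, up to the error caused by truncation in degree $M$. For fixed $M$ and fixed bounds on the size and degrees of the data, this is a first order statement about valued fields; note that $\|h\|_{a,\rho}$ is read off from the characteristic polynomial. We have proved it for an algebraically closed valued field of each characteristic $p$. It therefore holds in residue characteristic zero, by the completeness theorem for algebraically closed valued fields \cite{Robinson}.
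\end{proof}

\subsection{Roots on the polydisc}

For $\pi=(\pi_1,\dots,\pi_n)$ in $A$, put
\[
b=\Jac(\pi)=\det(\partial\pi_i/\partial X_j),\qquad\Delta=\Delta(\pi)=b^{2n+1}\pi_1\cdots\pi_n,
\]
and assume that $\Delta\neq0$. Let $y\in\DD(\Omega)$ with $\Delta(y)\neq0$. A \emph{chart} of radius $\rho<1$ at $y$ is an analytic map $s:\{|S|\leq\rho\}\to\DD$ over $\Omega$ such that
\[
s(0)=y,\qquad\pi_i(s(S))=\pi_i(y)(1+S_i)\quad(1\leq i\leq n).
\]
Fix a nonzero tuple $I$ in $A$, and integers $k,m\geq1$ with $m$ invertible in $V$. For $a\in\{0,\dots,m-1\}^n$, let $\cJ_a$ be the ideal of all $j\in A$ such that
\begin{equation}\label{eq:upper}
|j(y)|\,|\pi(y)^a|^{1/m}\leq|\Delta(y)|\,\bigl(\rho|\Delta(y)|^{1/m}\bigr)^{-n}\,\|I\circ s\|^{1/k}
\end{equation}
for every chart $s$, where $y$ and $\rho$ are its centre and radius, and $\|\cdot\|$ is the supremum norm. For any ideal $\cJ$, put $|\cJ(x)|=\sup_{j\in\cJ}|j(x)|$.

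\begin{proposition}\label{prop:classical}
For every $x\in\DD(\Omega)$,
\[
\max_a|\cJ_a(x)|\,|\pi(x)^a|^{1/m}\geq|\Delta(x)|\,|I(x)|^{1/k}.
\]
\end{proposition}

\begin{proof}
We may assume that the right side is nonzero. Let $f$ be an entry of $I$ with $|f(x)|=|I(x)|$. Multiplying $\pi$ by a scalar $c$ preserves the charts, and changes the inequalities by factors that tend to $1$ with $|c|$. So we may assume that $\pi\in cA$ with $c\in\m$. Choose roots $\pi(x)^{1/m}$ and $f(x)^{1/k}$.

\emph{Step 1: reduction to polynomials.} We first seek $j_a\in O[[X]]$ that satisfy \eqref{eq:upper} and
\begin{equation}\label{eq:value}
\Bigl|\sum_aj_a(x)\pi(x)^{a/m}-\Delta(x)f(x)^{1/k}\Bigr|\leq\tfrac12\bigl|\Delta(x)f(x)^{1/k}\bigr|.
\end{equation}
By linear compactness, it suffices to impose \eqref{eq:upper} for finitely many charts. Their images lie in a closed polydisc inside $\DD$, and $b\circ s$ is a unit for each of them. So by Newton's method they persist under small perturbations of $\pi$. We may therefore replace $f$ by a truncation, and $\pi_i$ by a truncation plus $cX_i^M$, with $M$ larger than the degree of the truncation. Then
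\[
D_0=L[X,T]/(T_1^m-\pi_1,\dots,T_n^m-\pi_n)
\]
is a finite free complete intersection over $L[T]$.

\emph{Step 2: construction over $O$.} Apply Lemma \ref{lem:trace} to $D=D_0[g]/(g^k-f)$ and to the point given by $x$ and the chosen roots. The dual of $D_0$ over $L[T]$ is freely generated by a form $\operatorname{res}$ with $\operatorname{Tr}(h)=\operatorname{res}(bh)$ \cite{SS}. So there is an analytic function $j$ on the part of $\Spec D_0$ above $\DD$ with
\[
\psi(gh)=\operatorname{res}(jh)\qquad(h\in D_0).
\]
Taking $h$ to be the idempotent of the point $(x,\pi(x)^{1/m})$ in its fibre, we see that $j/b$ has the value $f(x)^{1/k}$ at this point.

Suppose that $\Spec D_0$ has an analytic section $s'$, avoiding $b=0$, over a closed $T$-polydisc of radius $\rho'$. Let $y'$ be the image of the centre. The image of $s'$ is open and closed above this polydisc. Letting $h\in D_0$ tend to its idempotent, we get
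\begin{equation}\label{eq:section}
|(j/b)(y')|\leq(\rho')^{-n}\|f\circ s'\|^{1/k}.
\end{equation}
At any point with $|X|\leq1$, Hensel's lemma gives such a section for every $\rho'<|b|^2$. So $|b^{2n}j|\leq1$ on $|X|\leq1$. Write $\Delta j/b=\sum_aj_a(X)T^a$. Fourier inversion over the $m$-th roots of unity shows that $j_a\in O\langle X\rangle$.

A chart of radius $\rho$ at $y$ gives a section of radius $\rho'=\rho|\Delta(y)|^{1/m}$ through each point above $y$. So \eqref{eq:section} and Fourier inversion give \eqref{eq:upper}. The value of $j/b$ found above gives \eqref{eq:value}.

\emph{Step 3: descent to $V$.} We return to the original $\pi$ and $f$. Apply to the coefficients of the $j_a$ an $\Omega$-linear form of norm at most $1$, whose value at $1$ has absolute value close to $1$. This preserves \eqref{eq:upper}, and multiplies $\Delta(x)f(x)^{1/k}$ in \eqref{eq:value} by that value. So, up to a factor close to $1$, we may assume that $j_a\in\cO_\Omega[[X]]$.

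Let $j=\sum c_\alpha X^\alpha$ be one of the $j_a$. Using an almost orthogonal basis, we find a $K$-linear form $\lambda$ of norm at most $1$ on the closed span of the $c_\alpha$, such that $|\lambda(j)(x)|\geq\theta|j(x)|$ for any prescribed $\theta<1$. Under hypothesis i or ii, $K$ is perfect, and its finite extensions are tame or almost \'etale respectively \cite[Section 6.6]{GR}. So $\Omega\widehat\otimes_K\Omega$ embeds isometrically in the $\Omega$-valued functions on the absolute Galois group of $K$. Hence, for all $y\in\DD(\Omega)$,
\[
|\lambda(j)(y)|\leq\Bigl\|\sum c_\alpha\otimes y^\alpha\Bigr\|=\sup_\sigma|\sigma(j)(y)|.
\]
The conditions \eqref{eq:upper} are Galois stable, so $\lambda(j)\in\cJ_a$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\cJ\subseteq A$ be an $(X)$-adically closed ideal, and let $u\in P$. There is a tuple $J$ of $n+1$ elements of $\cJ$ such that $|J(x)|\geq|u(x)||\cJ(x)|$ on $\DD(\Omega)$.
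\end{lemma}

\begin{proof}
We make two observations on a closed polydisc $|x|\leq\sigma<1$, for a fixed $\theta<1$.

First, some finite tuple $j$ in $\cJ$ satisfies $|j|\geq\theta|\cJ|$ there. Indeed, let $g$ be a tuple in $\cJ$ generating the same ideal of the Tate algebra. By the open mapping theorem, $|\cJ\cap(X)^M|\leq|g|$ for large $M$. The image of $\cJ$ in the finite free $V$-module $A/(X)^M$ is finitely generated up to a scalar of absolute value close to $1$. Together these prove the observation.

Second, given $h_0,\dots,h_n\in A$ and a tuple $j$, there are $\lambda_{ia}\in V$ such that
\[
\max_i\Bigl|h_i+\sum_a\lambda_{ia}j_a\Bigr|\geq\theta|j|
\]
on the polydisc. To see this, take $\theta<|\lambda_{ia}|\leq1$. If the inequality fails at a point, then in each of the $n+1$ rows two terms have the same absolute value, lying in $[\theta|j|,|j|]$. Fix these pairs of terms. On the blow-up of $j$, the locus where the corresponding functions $h_i$ or $j_a$ have absolute value in $[\theta|j|,|j|]$ is compact, of dimension at most $n$. The logarithms of the absolute values of the $n+1$ ratios map it to a compact polyhedron of dimension at most $n$ \cite[Th\'eor\`eme 3.2]{Ducros}. So the bad values of $(\log|\lambda_{ia}|)$ are nowhere dense. They can be avoided, because the value group is dense.

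Since $u\in P$, there are radii $\sigma_1<\sigma_2<\cdots$ tending to $1$ such that $\sup_{|x|\leq\sigma}|u(x)|\leq\sigma^{l+1}$ whenever $\sigma\geq\sigma_l$. Choose $\theta_l\in(\sigma_{l+1},1)$. Starting from $J^{(-1)}=0$, the two observations give tuples $J^{(l)}\equiv J^{(l-1)}$ modulo $(X)^l\cJ$ with
\[
|J^{(l)}(x)|\geq\theta_l|x|^l|\cJ(x)|\qquad(|x|\leq\sigma_{l+1}).
\]
Later corrections have size at most $|x|^{l+1}|\cJ(x)|$, so the limit $J$ satisfies the same inequalities. For a given $x$, use the least $l$ with $|x|\leq\sigma_{l+1}$.
\end{proof}

\subsection{Roots at a real point}

There is a unique tuple $\xi$ in $A[1/b][[S]]$, without constant term, such that $\pi_i(X+\xi)=\pi_i\cdot(1+S_i)$ for all $i$. For $h\in A$, write $h(X+\xi)=\sum_\alpha h_\alpha S^\alpha$.

\begin{proposition}\label{prop:root}
Let $w$ be admissible, with $w(I)<\infty$. Let $\eta>0$ satisfy $w(\Delta)\leq m\eta$ and $m\,w(X_n)\leq\eta$. Suppose that for all $\alpha$ and all entries $f$ of $I$,
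\begin{equation}\label{eq:taylor}
w(\xi_\alpha)\geq-\eta|\alpha|,\qquad w(b_\alpha)\geq w(b)-\eta|\alpha|,\qquad w(f_\alpha)\geq w(I)-\eta|\alpha|.
\end{equation}
Then there are $d\in A$ and a tuple $J$ of length $n+1$ such that $d^kI\preceq J^k$, $w(d)\leq2w(\Delta)+\eta$, and
\[
0\leq w(d)+\frac{w(I)}k-w(J)\leq(5n+2)\eta.
\]
\end{proposition}

\begin{proof}
Put $t=X_n$ and $c_i=\lfloor w(\pi_i)/(m\,w(t))\rfloor$. Let $\cJ$ be the closure of the ideal
\[
\sum_at^{a\cdot c}\cJ_a\cdot\prod_i(\pi_i,t^{mc_i}).
\]
Since $|\pi_i|^{a_i/m}|t|^{mc_i}\leq|t|^{a_ic_i}\max(|\pi_i|,|t|^{mc_i})$, Proposition \ref{prop:classical} gives $|\cJ|\geq|\Delta t^{m\sum c_i}||I|^{1/k}$. Choose $u\in P$ with $w(u)\leq\eta$. Take $J$ from Lemma \ref{lem:generic}, and put $d=u\Delta t^{m\sum c_i}$. Then $d^kI\preceq J^k$, and the bound on $w(d)$ is clear. The left-hand inequality follows from Corollary \ref{cor:limit}, after adjoining a high power of $t$ to $J^k$.

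It remains to bound $w(J)$ from below. By Corollary \ref{cor:limit}, we can choose a valuation $v=-\kappa\log|\cdot|$ on $\Omega$ and a point $y\in\DD(\Omega)$ such that $h\mapsto v(h(y))$ is as close as we like to $w$ on any finite subset of $A_\p$. We claim that, when it is close enough, there is a chart $s$ at $y$ whose radius satisfies $2\eta\leq v(\rho)\leq3\eta$, and for which $v(\|I\circ s\|)\geq w(I)-\eta$.

Choose such a $\rho$, and fix $M$ with $M\eta/2>2w(b)+w(I)+1$. Let $s_0$ be $y+\xi(y)$, truncated after degree $M$. By \eqref{eq:taylor}, its terms of degree $i$ have value at least $i\eta/2$ on $|S|\leq\rho$. The same then holds for $h\circ s_0$, for every $h\in A$. Moreover, $h\circ s_0$ agrees with $\sum h_\alpha(y)S^\alpha$ up to degree $M$. Hence:
\begin{itemize}
\item $b\circ s_0$ is $b(y)$ times a unit of constant absolute value $1$;
\item $I\circ s_0$ has value at least $w(I)-\eta$;
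\item $\pi_i\circ s_0-\pi_i(y)(1+S_i)$ has value at least $M\eta/2$.
\end{itemize}
Newton's method corrects $s_0$ to a chart, by a term of value greater than $w(I)$. This proves the claim.

Apply \eqref{eq:upper} to this chart. It bounds $|\cJ(y)|$, and hence $|J(y)|$. Now pass to the limit, using $0\leq w(\pi_i)/m-c_iw(t)<w(t)$. We obtain
\[
w(J)\geq w(\Delta t^{m\sum c_i})-n\Bigl(3\eta+\frac{w(\Delta)}m+m\,w(t)\Bigr)+\frac{w(I)-\eta}k,
\]
which gives the right-hand inequality.
\end{proof}

\section{Moving a valuation in its tube}

\noindent Fix a real point $x:A\to\KK^\circ$. Taylor expansion with divided derivatives gives a ring map
\[
A\longrightarrow A[[T]]\longrightarrow\KK^\circ[[T]],\qquad f\longmapsto f(X+T).
\]
So elements of $A$ become functions bounded by $1$ on the Berkovich open unit polydisc $\cT$ over $\KK$, which we call the \emph{tube} of $x$. Every $w\in\cT$ defines a real point $A\to\KK'^\circ$, where $\KK'$ is the completed algebraic closure of $\mathcal H(w)$. If $x(X_n)>0$ then $w(X_n)>0$, and if $x(P)=0$ then $w(P)=0$.

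The next lemma is the familiar principle that a crystal takes the same value at infinitesimally close points.

\begin{lemma}\label{lem:crystal}
Let $w\in\cT$ and $0\neq\tau\in\KK'^\circ$. Write $\Lambda_x$ and $\Lambda_w$ for $\Lambda=\KK'^\circ/\tau$ with its two $A$-module structures. If $s\in\KK'^\circ$ kills $\Tor_i^A(M,\Lambda_w)$ for all $M$ and all $i>N$, then $s^{n+1}$ kills $\Tor_i^A(M,\Lambda_x)$ for all $M$ and all $i>N$.
\end{lemma}

\begin{proof}
Let $D=H^n_{(T)}(A[T])$. It has two $A$-module structures, given by constants and by Taylor expansion. It is free for the first. It is flat for the second, being an increasing union of iterated extensions of $A$. Put $E_x=\Lambda_x\otimes_AD$ using the first structure, and let $A$ act on it through the second. Define $E_w$ in the same way.

The coordinates $a=T(w)$ are nilpotent in $\Lambda$, so $H^n_{(T)}(\Lambda[T])=H^n_{(T-a)}(\Lambda[T])$. Re-expanding Taylor series at $a$ therefore gives $E_x\cong E_w$. Consequently
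\[
\Tor_i^A(M,E_x)\cong\Tor_i^A(M\otimes_AD,\Lambda_w)
\]
is killed by $s$ for $i>N$. The Koszul complex on $T$ gives an exact sequence
\[
0\to\Lambda_x\to E_x\to E_x^{\,n}\to\cdots\to E_x\to0,
\]
and the lemma follows.
\end{proof}

Suppose now that $\KK$ has residue characteristic zero. Let $w\in\cT$, and let $\pi$ satisfy $w(\Delta(\pi))<\infty$. Let $\partial_1,\dots,\partial_n$ be the combinations of the $\partial/\partial X_l$ that are dual to the forms $d\pi_j/\pi_j$. Thus
\begin{equation}\label{eq:cramer}
\partial_jh=\pi_j\Jac(\pi_1,\dots,h,\dots,\pi_n)/\Jac(\pi),
\end{equation}
with $h$ in position $j$. We say that $\pi$ has \emph{defect at most $\eta$} at $w$ if $w(\partial_jh)\geq w(h)-\eta$ for all $h\in A$ and all $j$. In that case \eqref{eq:taylor} holds for every $I$, because $h_\alpha=\binom{\partial}{\alpha}h$ and nonzero integers have value $0$.

In residue characteristic zero, a bound of this kind for a derivation of a valued field persists in the completion and in finite extensions. Indeed, these extensions are tame, so they have orthogonal bases built from unramified elements and radicals.

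Choose $c_j\in\{0,1\}$ such that $X_j+c_j$ has value $0$ on $\cT$.

\begin{proposition}\label{prop:coordinates}
For every $\delta>0$ there are $w\in\cT$, an integer $e\leq n$, and tuples
\[
\pi^{(0)}=(X_j+c_j)_j,\quad\pi^{(1)},\ \dots,\ \pi^{(e)},
\]
with the following properties. Each $M_i=w(\Delta(\pi^{(i)}))$ is finite. The tuple $\pi^{(e)}$ has defect $0$ at $w$. For $i<e$, the tuple $\pi^{(i)}$ has defect at most $\delta/(M_{i+1}+1)$ at $w$.
\end{proposition}

\begin{proof}
We construct elements $q_1,q_2,\ldots\in A$, real numbers $\gamma_1,\gamma_2,\ldots$, and sets $\cT=Y_0\supseteq Y_1\supseteq\cdots$. Here $Y_i$ is a connected component of the fibre of $(q_1,\dots,q_i):\cT\to\mathbb A^{i,\mathrm{an}}$ above the Gauss point with values $(\gamma_1,\dots,\gamma_i)$. By Abhyankar's inequality, such a fibre is empty if $i>n$.

Put $Y_i(h)=\inf_{y\in Y_i}y(h)$. Let $b_i$ be an $i\times i$ minor of the Jacobian matrix of $(q_1,\dots,q_i)$ for which $Y_i(b_i)$ is least, with $b_0=1$. Put
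\[
\Gamma_i=\gamma_1+\dots+\gamma_i,\qquad\alpha_i=\Gamma_i-Y_i(b_i).
\]

\emph{Step 1: a Cauchy estimate.} We claim that for all $h_1,\dots,h_n\in A$,
\begin{equation}\label{eq:cauchy}
Y_i(\Jac(h))\geq\sum_jY_i(h_j)-\alpha_i.
\end{equation}
For $r>0$, consider the part of $Y_i$ where all $T_j$ have value at least $r$. It is an affinoid over the field of the Gauss point. It is a union of components of a subspace of a closed polydisc cut out by $i$ equations, so its irreducible components have dimension at least $n-i$. Its reduction is finite over that of the polydisc.

Let $y$ be a point of its Shilov boundary. By \cite[Proposition 2.4.4]{Berkovich}, there is a set $T'$ of $n-i$ coordinates such that $q_1,\dots,q_i,T'$, rescaled to units by constants of values $\gamma_1,\dots,\gamma_i,r$, have algebraically independent residues at $y$. So $\mathcal H(y)$ is finite over the Gauss field in these $n$ functions, and the derivations dual to the rescaled functions do not lower values. The chain rule gives
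\[
y(\Jac(h))\geq\sum_jy(h_j)+y(\Jac(q,T'))-\Gamma_i-nr\geq\sum_jY_i(h_j)-\alpha_i-nr.
\]
Use the maximum principle and let $r\to0$ to obtain \eqref{eq:cauchy}. Taking $h=\pi^{(0)}$ shows that $\alpha_i\geq0$.

\emph{Step 2: the construction.} If every element of $A$ has constant value on $Y_i$, we stop and put $e=i$. Otherwise let $q_{i+1}$ be an element of non-constant value. We take $q_{i+1}=b_i$ whenever $b_i$ is such an element.

Having chosen $q_{i+1}$, choose a small $\varepsilon_i\in(0,1)$, no larger than the earlier $\varepsilon_j$, and put $\gamma_{i+1}=Y_i(q_{i+1})+\varepsilon_i$. The connected set $q_{i+1}(Y_i)$ has points with values on both sides of $\gamma_{i+1}$, so it contains the corresponding Gauss point. Let $Y_{i+1}\subseteq Y_i$ be a component of the fibre. Then
\begin{equation}\label{eq:freeze}
y(b_i)\leq Y_i(b_i)+\varepsilon_i\quad(y\in Y_{i+1}),\qquad\alpha_{i+1}\leq\alpha_i+\varepsilon_i.
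\end{equation}
The first inequality holds by the choice of $q_{i+1}$. The second is \eqref{eq:cauchy}, applied to $q_1,\dots,q_{i+1}$ and $n-i-1$ of the functions $X_j+c_j$.

\emph{Step 3: the defects.} Take any $w\in Y_e$. Let $\pi^{(i)}$ consist of $q_1,\dots,q_i$ and those $X_j+c_j$ that make $\Jac(\pi^{(i)})=\pm b_i$. All values are constant on $Y_e$, so \eqref{eq:cauchy} reads
\[
w(\Jac(h))\geq\sum_jw(h_j)-\alpha_e.
\]
By \eqref{eq:cramer}, the defect of $\pi^{(i)}$ is at most $\alpha_e-\Gamma_i+w(b_i)$. This is $0$ for $i=e$. For $i<e$ it is at most $(n+1)\varepsilon_i$, by \eqref{eq:freeze}.

Finally, $w(b_{i+1})\leq\Gamma_{i+1}+1$ and $\Gamma_{i+1}\leq\Gamma_i+Y_i(q_{i+1})+1$. So $M_{i+1}$ has a bound that is known before $\varepsilon_i$ is chosen. We can thus arrange that $(n+1)\varepsilon_i(M_{i+1}+1)\leq\delta$.
\end{proof}

We return to arbitrary residue characteristic. A \emph{root extension} of $A$ is a ring $A'=V[[X_1^{1/l_1},\dots,X_n^{1/l_n}]]$. It is finite free over $A$ and isomorphic to $A$, and every real point of $A$ extends to it.

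\begin{proposition}\label{prop:exist}
Suppose that $x(X_n)>0$ and $x(P)=0$, and let $\varepsilon>0$. There is an admissible $w\in\cT$ such that every tuple $I$ in $A$ with $w(I)<\infty$ has an $\varepsilon$-ladder over some root extension.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon\leq1/(2n+1)$, and it suffices to produce $(5n+2)\varepsilon$-ladders.

Suppose first that $\KK$ has residue characteristic $p>0$. Let $w$ be the Gauss point of any closed polydisc in $\cT$. Given $I$, choose $k\geq\max(1,w(I)/\varepsilon)$, and put $\eta=\varepsilon/k$. Pass to the coordinates $X'_j=X_j^{1/p^l}$. Take $m=1$ and $\pi_j=X_j'+c_j$, with $c_j\in\{0,1\}$ chosen so that $w(\Delta)=0$.

For $f\in A$ and fixed $\alpha\neq0$, the divided derivative of $f$ of order $\alpha$ with respect to $X'$ is divisible by any given power of $p$, once $l$ is large. Only the finitely many $\alpha$ with $\eta|\alpha|<w(I)$ matter in \eqref{eq:taylor}. So Proposition \ref{prop:root} applies for large $l$, and $J,I$ is the required ladder.

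Now suppose that the residue characteristic of $\KK$ is zero. Take $w$ and the $\pi^{(i)}$ from Proposition \ref{prop:coordinates}, with $\delta=\varepsilon^2/2$. Applying the defect bound for $\pi^{(0)}$ to $X_n$ gives $w(X_n)\leq\delta$, so $w$ is admissible. Given $I$, choose $k_e\geq\max(1,w(I)/\varepsilon)$ and put $\eta_e=\varepsilon/k_e$. For $i<e$, put
\[
k_i=\lceil(2M_{i+1}+1)/\varepsilon\rceil,\qquad\eta_i=\delta/(M_{i+1}+1).
\]
For every $i\leq e$, the tuple $\pi^{(i)}$ has defect at most $\eta_i$, and $k_i\eta_i\leq\varepsilon$.

Choose $m$, and then $l$, both invertible in $V$, such that $m\eta_i\geq M_i+1$ and $m\,w(X_n)/l\leq\eta_i$ for all $i$. Adjoin $X_n^{1/l}$. The defect bounds persist, and each $w(\Delta(\pi^{(i)}))$ increases by at most $(2n+1)\delta\leq\varepsilon/2$.

Put $J_{e+1}=I$. For $i=e,\dots,0$, let $J_i$ be obtained from $J_{i+1}$ by Proposition \ref{prop:root}, using $\pi^{(i)}$, $k_i$ and $\eta_i$. By descending induction, $w(J_{i+1})/k_i\leq\varepsilon$ and $w(J_i)\leq2M_i+3\varepsilon$. Since $M_0=0$, we have $w(J_0)\leq3\varepsilon$. So this is the required ladder.
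\end{proof}

\section{The flat dimension of valuation rings}

\noindent We now combine the previous three sections, and then prove the main theorem.

\begin{proposition}\label{prop:almost}
Let $x:A\to\KK^\circ$ be a real point with $x(X_n)>0$ and $x(P)=0$, and let $0\neq\tau_0\in\KK^\circ$. Then $\Tor_i^A(M,\KK^\circ/\tau_0)$ is killed by $\m_\KK$ for all $M$ and all $i>n(n+1)+1$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$, and take $w$ from Proposition \ref{prop:exist}. Let $\tau$ be a power of $X_n$ such that $w(\tau)$ is at least the value of $\tau_0$, and put $\Lambda=\KK'^\circ/\tau$. The ring $\KK'^\circ$ is flat over the valuation ring $\cO_w/\p A_\p$, and $\p A_\p\subseteq\tau\cO_w$. So $\Tor_i(M,\Lambda_w)$ is generated over $\KK'^\circ$ by the image of
\[
H_i\bigl(M\Lotimes\cO_w\otimes\Kos(\tau)\bigr).
\]
Each class in this group comes from a map $G\to\cO_w$ with $G$ connective and perfect. The image of this map lies in $g^{-1}I$, for a tuple $I$ and an entry $g$ with $w(g)=w(I)<\infty$.

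Pass to a root extension over which $I$ has an $\varepsilon$-ladder. By Proposition \ref{prop:ladder}, for $i>n(n+1)+1$ the image of the class in $\Tor_i(M,\Lambda_w)$ is killed by an element of value $C\varepsilon$. So this element kills all of $\Tor_i(M,\Lambda_w)$, for every $M$. By Lemma \ref{lem:crystal}, $\Tor_i(M,\Lambda_x)$ is killed by an element of value $(n+1)C\varepsilon$.

Put $H_i=\Tor_i^A(M,\KK^\circ)$. By faithful flatness of $\KK^\circ\to\KK'^\circ$, elements of this value kill $H_i/\tau_0H_i$ and the $\tau_0$-torsion of $H_{i-1}$. The module $\Tor_i(M,\KK^\circ/\tau_0)$ is an extension of these two. Now let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:valuation}
Put $\nu=(n+1)(n+2)+1$. For every ring map from $A$ to a valuation ring $W$, we have $\fd_AW\leq\nu$.
\end{theorem}

\begin{proof}
Let $x:A\to\KK^\circ$ be any real point. We first show that
\begin{equation}\label{eq:slice}
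\fd_A(\m_\KK/\tau\m_\KK)\leq\nu\qquad(0\neq\tau\in\KK^\circ).
\end{equation}
If $x(P)>0$, then $x$ kills $P=P^2$, and Proposition \ref{prop:P} applies. Otherwise extend $x$ to $A[[X_{n+1}]]$ by $X_{n+1}\mapsto0$, and apply Proposition \ref{prop:almost} in $n+1$ variables. For $A$-modules, $\Tor^A$ is a retract of $\Tor^{A[[X_{n+1}]]}$. Tensoring with the flat idempotent ideal $\m_\KK$ gives \eqref{eq:slice}.

Any field $E$ over $A$ embeds in some $\KK^\circ$. Then $\m_\KK/\tau\m_\KK$ is a nonzero $E$-vector space for $0\neq\tau\in\m_\KK$, so $\fd_AE\leq\nu$. For a general real point, the modules $\KK$, $\KK^\circ/\m_\KK$ and $\KK/\m_\KK$ thus have flat dimension at most $\nu$, the last one as a directed union of the modules in \eqref{eq:slice}. Hence so do $\m_\KK$ and $\KK^\circ$. By faithful flatness, the theorem holds when $W$ has rank at most $1$.

For general $W$, put $H=\Tor_i^A(M,W)$ with $i>\nu$. Since $\wdim W\leq1$, the K\"unneth sequence gives $H\Lotimes_WW'=0$ for every subquotient $W'=W_\q/\q'$ of rank at most $1$. It follows that each nonzero nonunit $a\in W$ acts bijectively on the localization of $H$ at $\sqrt{aW}$. So if $z\in H$ and $a^2z=0$, then $z$ is killed by an element outside $\sqrt{aW}$, and hence $az=0$. Thus annihilators of nonzero elements of $H$ are prime.

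Suppose that $0\neq z\in H$ has annihilator $\q$. Since $H\otimes_W(W_\q/\q)=0$, we can write $sz=ay$ with $s\notin\q$, $a\in\q$ and $y\in H$. Then $a^2y=0$, so $sz=ay=0$, a contradiction. Hence $H=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Let $M$ and $N$ be $A$-modules, and put $G=M\Lotimes_AN$. For each local ring $W$ of $Z$, Theorem \ref{thm:valuation} shows that
\[
G\Lotimes_AW=(M\Lotimes_AW)\Lotimes_W(N\Lotimes_AW)
\]
has no homology above degree $2\nu+1$. Each scheme $Y(I,g)$ is covered by $n+1$ affines. So the hypercohomology spectral sequences on these schemes have at most $n+1$ columns, and their colimit is a convergent spectral sequence
\[
H^j\bigl(Z,\mathcal H_i(G\Lotimes_A\cO_Z)\bigr)\Longrightarrow H_{i-j}(G\Lotimes_A\cR).
\]
Thus $G\Lotimes_A\cR$ has no homology above degree $2\nu+1$. By Proposition \ref{prop:purity}, the homology of $G'=\tau_{>2\nu+1}G$ is killed by $P$.

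By Proposition \ref{prop:P}, we have $G'\simeq G'\Lotimes\overline A$, so there is a triangle
\[
G'\longrightarrow G\Lotimes\overline A\longrightarrow(\tau_{\leq2\nu+1}G)\Lotimes\overline A.
\]
By the same proposition, the middle term has no homology above degree $5n$, and the right term has none above degree $2\nu+1+2n$. Therefore $\Tor_i^A(M,N)=0$ for all
\[
i>2\nu+2n=2(n+1)(n+3).
\]
This completes the proof.\qed

\end{document}
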